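\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pO}{\partial\Omega}

\begin{document}

\title{Oblique boundary value problems for degenerate Bellman equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we establish second order regularity up to the boundary for degenerate elliptic and parabolic Bellman equations with linear oblique boundary conditions. We assume a barrier condition on the domain and, in the elliptic case, a large discount factor. Solutions are then globally $C^{1,1}$ if the operators are jointly nondegenerate, even when every one of them is degenerate. With no nondegeneracy at all, their second differences are bounded above by $C|h|^{3/2}$. An example with smooth data shows that the exponent $3/2$ is optimal, so that reflection can destroy the semiconcavity which holds in the whole space.
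\end{abstract}

\maketitle

\section{Introduction}\label{S1}

In this paper we address the second order regularity of solutions of degenerate Bellman equations under oblique boundary conditions, that is, of the value functions of controlled diffusions with reflection. In the whole space such solutions are semiconcave when the discount factor is large, however degenerate the diffusions may be; see \cite{KryBook, IL}. For the Dirichlet problem, a theory of second derivative estimates was built by Krylov \cite{Kry89, Kry95}, with a barrier for the domain taking the place of ellipticity. The oblique problem was solved by Lions and Trudinger \cite{LioT} in 1986 for uniformly elliptic equations (see also \cite{LieT}). For general degenerate equations one has unique viscosity solutions \cite{Ishii, Bar93, Bar99}, and H\"older or Lipschitz estimates under various hypotheses \cite{Bar93, BDL}, but to our knowledge the question of second order estimates has remained open.

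The existing results beyond uniform ellipticity concern special classes. Monge-Amp\`ere and Hessian operators are treated in \cite{LTU, Tru87, MQ, Lyu}, with essential use of their invariance. For a class of first order Hamilton-Jacobi equations, Mitake and Ni \cite{MN} have recently obtained semiconcavity with an optimal fractional modulus. Our starting point is the work of Jiang and Trudinger \cite{JT1} on augmented Hessian equations. They do not bound the tangential and the oblique second derivatives outright. Instead they bound the former by an arbitrarily small multiple of the full Hessian, using a coercive term in the twice differentiated equation, and then do the same for the latter with a barrier. Their coercive term comes from strict regularity of the augmenting matrix, and they point out that strong monotonicity in the solution can serve as well; see also \cite{JT2}. We carry this scheme over to general Bellman operators, whose principal coefficients are variable and which need satisfy none of the additional structure conditions of \cite{JT1}. We also find the exact regularity which survives when the scheme does not close.

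Specifically, let $\Omega\subset\R^n$ be a bounded $C^\infty$ domain, with unit inner normal $\nu$ and distance function $\rho={\rm dist}(\cdot,\pO)$. For $\omega$ in an arbitrary index set $\mathcal A$, let
\[
L^\omega=a^\omega_{ij}D_{ij}+b^\omega_iD_i+c^\omega,\qquad a^\omega=\sigma^\omega(\sigma^\omega)^t,
\]
where the $\sigma^\omega$ are matrix functions of a fixed size with $n$ rows. We consider the equation
\begin{equation}\label{eq}
\mathcal F[u]:=\inf_{\omega\in\mathcal A}(L^\omega u+f^\omega)=\lambda u\quad\mbox{in }\Omega,
\end{equation}
with a constant discount factor $\lambda$, together with the boundary condition
\begin{equation}\label{bc}
\mathcal G[u]:=\beta\cdot Du+\gamma u-\varphi=0\quad\mbox{on }\pO,
\end{equation}
where $\beta,\gamma,\varphi\in C^\infty(\bar\Omega)$ and $\beta\cdot\nu>0$ on $\pO$. Solutions are understood in the viscosity sense \cite{CIL}. Thus $u\in C^0(\bar\Omega)$ is a subsolution if, whenever a $C^2$ function $v$ touches $u$ from above at $x\in\bar\Omega$, either $\mathcal F[v]\ge\lambda v$ at $x$, or $x\in\pO$ and $\mathcal G[v]\ge0$ at $x$. Supersolutions are defined by touching from below and reversing the inequalities.

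We write $a\cdot r=a_{ij}r_{ij}$ for matrices. Our hypotheses will be taken from the following list.
\begin{itemize}
\item[{\bf B1}:] The functions $\sigma^\omega,b^\omega,c^\omega,f^\omega$ are bounded in $C^{1,1}(\bar\Omega)$, uniformly in $\omega$.
\smallskip
\item[{\bf B2}:] There are constants $\theta>0$ and $\Lambda\ge0$ such that, for all $\omega$,
\[
a^\omega\cdot D^2\rho+b^\omega\cdot\nu\le-\theta+\Lambda\, a^\omega\nu\cdot\nu\quad\mbox{on }\pO.
\]
\item[{\bf B3}:] The boundary $\pO$ is contained in the set
\[
\mathcal N=\{x\in\bar\Omega\ |\ \sup_\omega a^\omega(x)\xi\cdot\xi>0\ \mbox{ for all }\xi\ne0\}.
\]
\end{itemize}
Condition B2 says that a defining function of $\Omega$ is a strict supersolution near $\pO$, as in Krylov's theory. It permits characteristic boundary points. If the $a^\omega$ are constant and $b^\omega=0$, it is the uniform convexity condition of \cite{JT1}, for the cone $\{r\,|\,\inf_\omega a^\omega\cdot r>0\}$ and zero augmenting matrix. The set $\mathcal N$, which is relatively open in $\bar\Omega$ under B1, is where the family is weakly nondegenerate in the sense of Krylov. It may be all of $\bar\Omega$ even if each $a^\omega$ has rank one.

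We first state the second derivative estimate.

\begin{Theorem}\label{Th1}
Assume B1, B2 and one of the following conditions:
\begin{itemize}
\item[(i):] B3 holds;
\item[(ii):] the equation is linear, that is $\mathcal A$ has one element.
\end{itemize}
Then there is a constant $\lambda_0$, independent of $f^\omega$ and $\varphi$, such that for $\lambda\ge\lambda_0$ the unique solution $u$ of \eqref{eq}-\eqref{bc} is Lipschitz continuous and satisfies
\begin{equation}\label{semiconcave}
D^2u\le CI\quad\mbox{in }\Omega,
\end{equation}
in the sense of distributions, for some constant $C$. If $\mathcal N=\bar\Omega$, or if {\rm (ii)} holds, then $u\in C^{1,1}(\bar\Omega)$.
\end{Theorem}

Since semiconcavity in the whole space requires no nondegeneracy, one might expect B3 to be superfluous for \eqref{semiconcave}. The next two theorems show that without it exactly half a derivative can be lost.

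\begin{Theorem}\label{Th2}
Assume B1 and B2. Then there is a constant $\lambda_0$, independent of $f^\omega$ and $\varphi$, such that for $\lambda\ge\lambda_0$ the unique solution $u$ of \eqref{eq}-\eqref{bc} is Lipschitz continuous and satisfies, for some constant $C$,
\begin{equation}\label{threehalves}
u(x+h)+u(x-h)-2u(x)\le C|h|^{3/2}\quad\mbox{whenever } x,\,x\pm h\in\bar\Omega,
\end{equation}
and
\begin{equation}\label{strongbc}
|\mathcal G[u]|\le C\rho^{1/2}\quad\mbox{almost everywhere in }\Omega.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{Th3}
There exist a bounded $C^\infty$ domain $\Omega\subset\R^3$ and two operators $L^\pm$, with $C^\infty$ coefficients and satisfying B2, which have the following property. For every $\lambda>0$ there are $f^\pm\in C^\infty(\bar\Omega)$ such that the solution of \eqref{eq} with $D_\nu u=0$ on $\pO$ satisfies
\[
\liminf_{j\to\infty}\frac{u(x_j+h_j)+u(x_j-h_j)-2u(x_j)}{|h_j|^{3/2}}>0
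\]
for some segments $[x_j-h_j,x_j+h_j]\subset\bar\Omega$ with $0\ne h_j\to0$.
\end{Theorem}

\begin{remark}
A lower bound on $\lambda$ cannot be avoided, as is seen from the solution $|x|^\lambda$ of $xu'=\lambda u$ in $(-1,1)$. Nor can B2 be omitted. Without it there may be no bound $o(|h|)$ in \eqref{threehalves}, even for a linear equation; see Section \ref{S4.3}.
\end{remark}

For problems with a finite horizon no discount is needed.

\begin{Theorem}\label{Th4}
Assume B1 and B2, let $T>0$, and let $u_0\in C^\infty(\bar\Omega)$ satisfy \eqref{bc}. Then the unique solution of
\begin{equation}\label{par}
u_t=\mathcal F[u]\ \mbox{ in }\Omega\times(0,T],\qquad \mathcal G[u]=0\ \mbox{ on }\pO\times(0,T],\qquad u(\cdot,0)=u_0,
\end{equation}
is Lipschitz continuous, and $u(\cdot,t)$ satisfies \eqref{threehalves} and \eqref{strongbc} uniformly in $t$. In cases {\rm (i)} and {\rm (ii)} of Theorem \ref{Th1}, it satisfies \eqref{semiconcave} uniformly in $t$. If $\mathcal N=\bar\Omega$, or if {\rm (ii)} holds, then $D^2u$ is bounded in $\Omega\times(0,T)$.
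\end{Theorem}

The plan of the paper is as follows. In Section \ref{S2} we introduce a regularised problem and prove its tangential and oblique second derivative estimates, Lemmas \ref{tangential} and \ref{oblique}, which correspond to Lemmas 2.3 and 2.2 of \cite{JT1}. In Section \ref{S3} we supply the gradient bounds, and then prove the estimate of order $3/2$ by means of a barrier for triples of points. In Section \ref{S4} we deduce Theorems \ref{Th1}, \ref{Th2} and \ref{Th4} by approximation, give some examples and prove Theorem \ref{Th3}.

\section{Second derivative estimates}\label{S2}

All our estimates will be derived for the problem
\begin{equation}\label{reg}
\begin{gathered}
u_t+\lambda u=H(L^1u+f^1,\dots,L^mu+f^m)\quad\mbox{in }\Omega\times(0,T],\\
\beta\cdot Du=0\quad\mbox{on }\pO\times(0,T],\qquad u(\cdot,0)=0,
\end{gathered}
\end{equation}
to which both \eqref{eq}-\eqref{bc} and \eqref{par} are reduced in Section \ref{S4.1}. Here $\beta\cdot\nu=1$ on $\pO$, $\lambda\ge1$, and
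\begin{equation}\label{H}
H(y)=-\kappa\log\sum_{\omega=1}^me^{-y_\omega/\kappa}=\min_p\sum_{\omega=1}^mp_\omega(y_\omega+\kappa\log p_\omega),
\end{equation}
where $\kappa>0$, $\kappa\log m\le1$ and the minimum is over probability vectors $p$. The function $H$ is smooth and concave, the minimiser is $p=DH(y)$, and
\begin{equation}\label{Hmin}
\min_\omega y_\omega-\kappa\log m\le H(y)\le\min_\omega y_\omega.
\end{equation}

Throughout Sections \ref{S2} and \ref{S3} we assume that $\beta$ and the coefficients are smooth on $\R^n$, that the $a^\omega$ are positive definite and that B2 holds. The functions $f^\omega(x,t)$ are smooth, with $|f^\omega(\cdot,t)|_{C^2(\R^n)}\le1$ and $|f^\omega_t|\le\lambda$. The solution $u$ is smooth on $\bar\Omega\times(0,T]$, and $u,Du,D^2u,u_t$ are continuous on $\bar\Omega\times[0,T]$. Constants $C$, and lower bounds required of $\lambda$, depend only on $\Omega,\beta,\theta,\Lambda$ and a bound for the $C^2$ norms of $\sigma^\omega,b^\omega,c^\omega$, unless a further dependence is indicated. In particular they do not depend on $m,\kappa,T,\lambda$ or the least eigenvalues of the $a^\omega$.

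Let $p=p(x,t)$ be the value of $DH$ along the solution. We put $a=\sum p_\omega a^\omega$ and define $b,c,f$ in the same way. We let $\sigma_k$ run through the columns of all the matrices $\sqrt{p_\omega}\,\sigma^\omega$, so that $a=\sum_k\sigma_k\otimes\sigma_k$. \emph{Whenever these coefficients are differentiated, the weights $p_\omega$ are held fixed.} We write $u_{\xi\eta}=D^2u\,\xi\cdot\eta$ and set
\[
\cL=a\cdot D^2+b\cdot D-\partial_t,\qquad \cE=\sum_k|D^2u\,\sigma_k|^2,\qquad w=\beta\cdot Du.
\]

We fix $d\in C_0^\infty(\R^n)$ with $0<d\le1$ in $\Omega$ and $d=\rho-\frac12\Lambda\rho^2$ in $\Omega$ near $\pO$. Then $Dd=\nu$ and $D_\beta d=1$ on $\pO$, and B2 gives
\begin{equation}\label{Ld}
\cL d\le-\theta+Cd\quad\mbox{in }\Omega.
\end{equation}
We write $q=aDd\cdot Dd$, and fix a strip $\Omega_*=\Omega\cap\{d<d_*\}$ in which $\cL d\le-\theta/2$. As in \cite{LS}, we also fix a smooth positive definite matrix function $g$ on $\bar\Omega$ such that
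\begin{equation}\label{metric}
g\beta=\nu\quad\mbox{on }\pO,
\end{equation}
and write $|\xi|_g^2=g\xi\cdot\xi$. On $\pO$ one may take $|\xi|_g^2=(\xi\cdot\nu)^2+|\xi-(\xi\cdot\nu)\beta|^2$.

Differentiation of the equation, and of the boundary condition in a tangential direction $\tau$, yields
\begin{gather}
(\cL-\lambda)D_lu=-2\sum_kD^2u\,\sigma_k\cdot D_l\sigma_k-D_lb\cdot Du-D_l(cu+f),\label{once}\\
u_{\tau\beta}=-D_\tau\beta\cdot Du\quad\mbox{on }\pO.\label{mixed}
\end{gather}
From these identities we show in Lemma \ref{gradient}, independently of the rest of this section, that
\begin{equation}\label{C1}
\lambda|u|+|u_t|+|Du|\le C
\end{equation}
for large $\lambda$. Granting this, we obtain from \eqref{once} and Cauchy's inequality
\begin{equation}\label{Lw}
|(\cL-\lambda)Du|+|(\cL-\lambda)w|\le C(1+\sqrt\cE),\qquad(\cL-\lambda)|Du|^2\ge\cE-C,
\end{equation}
and from \eqref{reg} and \eqref{Hmin},
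\begin{equation}\label{sub}
a^\omega\cdot D^2u\ge-C\quad\mbox{for every }\omega.
\end{equation}
The two quantities to be estimated are
\[
M=1+\sup_{\Omega_*\times(0,T)}|D^2u|,\qquad N=\max_{\pO\times[0,T]}u_{\beta\beta},
\]
and we note that $0\le N\le CM$.

\subsection{Tangential estimates}
The first lemma bounds the tangential second derivatives from above by a small multiple of $M$. It will be important that the bound holds throughout $\Omega$.

\begin{Lemma}\label{tangential}
For each $\epsilon\in(0,1)$ there is a constant $\lambda_\epsilon$ such that, if $\lambda\ge\lambda_\epsilon$, then
\begin{equation}\label{tan}
D^2u\le C(1+\epsilon M)I+N\,Dd\otimes Dd\quad\mbox{in }\bar\Omega\times[0,T],
\end{equation}
with $C$ independent of $\epsilon$.
\end{Lemma}

\begin{proof}
For $\xi\in\R^n$ we consider
\[
V(x,t,\xi)=u_{\xi\xi}+2(D_\xi d)\,D_\xi\beta\cdot Du-N'(D_\xi d)^2+(|Du|^2+M\phi)|\xi|_g^2,
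\]
where $\phi=\epsilon(1-e^{-Kd/\epsilon})$ and $K$ is to be chosen. The second term is the correction of Lions, Trudinger and Urbas \cite{LTU}. By \eqref{C1} we can take $N'=N+C$ so that $V(x,t,\beta)\le0$ on $\pO$. Let $\mu$ be the maximum of $V$ subject to $|\xi|_g=1$, and let it be attained at $(x,t,\xi)$. It suffices to prove that $\mu\le2\epsilon M$. Suppose that this fails. Then $t>0$, since $0\le\phi\le\epsilon$, and the function $V-\mu|\xi|_g^2$ attains its maximum over $\bar\Omega\times[0,T]\times\R^n$, namely zero, at $(x,t,\xi)$.

Assume first that $x\in\pO$, and write $\xi=\tau+s\beta$ with $\tau$ tangential. By \eqref{metric} we have $|\tau|_g^2+s^2=1$, and by \eqref{mixed},
\[
\mu=V(x,t,\tau)+s^2V(x,t,\beta)\le\mu(1-s^2).
\]
Hence $\xi$ is tangential. Since $w$ vanishes on $\pO$, we have $|w_{\xi\xi}|\le C|Dw|\le CM$ at $x$, and so $|D_\beta u_{\xi\xi}|\le CM$. Also $\mu\le CM$, because $x\in\pO$. Differentiating in $x$ with $\xi$ fixed, and using $\phi=0$ and $D_\beta\phi=K$ on $\pO$, we find
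\[
0\ge D_\beta(V-\mu|\xi|_g^2)\ge(K-C)M.
\]
We exclude this case by fixing $K>C$.

Now let $x\in\Omega$. Following Krylov \cite{Kry89}, we lift $\cL$ to the variables $(x,\xi)$ by setting
\[
\hat\cL v=\sum_kD^2_{(x,\xi)}v\,\hat\sigma_k\cdot\hat\sigma_k+\hat b\cdot D_{(x,\xi)}v-v_t,\qquad\hat\sigma_k=(\sigma_k,D_\xi\sigma_k),\quad\hat b=(b,D_\xi b).
\]
Regarding $u_{\xi\xi}$ as a function of $(x,t,\xi)$, we have
\[
\hat\cL u_{\xi\xi}=\cL u_{\xi\xi}+\sum_k\big(4D^2u_\xi\,\sigma_k\cdot D_\xi\sigma_k+2D^2u\,D_\xi\sigma_k\cdot D_\xi\sigma_k\big)+2D_\xi b\cdot Du_\xi.
\]
We differentiate \eqref{reg} twice in the direction $\xi$ and use the concavity of $H$. With $\mathcal D=\hat\cL+c-\lambda$, the result at our point is
\[
\mathcal Du_{\xi\xi}\ge-2\sum_kD^2u\,\sigma_k\cdot D_{\xi\xi}\sigma_k-C\ge-C(1+\sqrt\cE).
\]
For the remaining terms, \eqref{C1}, \eqref{Lw} and the product rule give
\begin{align*}
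\mathcal D\big[2(D_\xi d)\,D_\xi\beta\cdot Du+|Du|^2|\xi|_g^2\big]&\ge\cE-C(1+\sqrt\cE),\\
\mathcal D\big[-N'(D_\xi d)^2\big]&\ge-CM,\\
\mathcal D\big[(M\phi-\mu)|\xi|_g^2\big]&\ge\lambda(\mu-\epsilon M)-C\mu-C_\epsilon M.
\end{align*}
Adding these inequalities and using $1\le M<\mu/(2\epsilon)$, we arrive at
\[
0\ge\mathcal D(V-\mu|\xi|_g^2)\ge(\tfrac12\lambda-C_\epsilon)\mu,
\]
which is impossible for $\lambda>2C_\epsilon$.
\end{proof}

\subsection{Oblique estimates}
A direct barrier argument for $w$, based on \eqref{Lw}, gives only $N\le CM$. The gain comes from playing \eqref{tan} against \eqref{sub}. This shows that $\cE$ is small compared with $M^2$, except where there is diffusion in the normal direction. For Hessian operators, related ways of exploiting the normal diffusion appear in \cite{ITW, MQ}.

\begin{Lemma}\label{oblique}
If $0<\epsilon<\min\{1,d_*\}$ and $\lambda\ge\lambda_\epsilon$, then
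\begin{equation}\label{obl}
N\le C(\sqrt\epsilon M+\epsilon^{-1}),
\end{equation}
with $C$ independent of $\epsilon$.
\end{Lemma}

\begin{proof}
Since $N\le CM$, we may assume $\epsilon M\ge1$. Let $B$ denote the matrix on the right of \eqref{tan}, and let $P=B-D^2u$. Both matrices are nonnegative, and in $\Omega_*$ their norms are at most $CM$. By \eqref{sub},
\[
a\cdot B+a\cdot P\le2a\cdot B+C\le CM(\epsilon+q).
\]
A nonnegative matrix satisfies $|P\xi|^2\le|P|\,P\xi\cdot\xi$. Therefore, in $\Omega_*$,
\[
\cE\le2\sum_k\big(|B\sigma_k|^2+|P\sigma_k|^2\big)\le CM(a\cdot B+a\cdot P)\le CM^2(\epsilon+q),
\]
and it follows from \eqref{Lw} that
\[
(\cL-\lambda)w\ge-C\sqrt\epsilon M\,(1+q/\epsilon).
\]
In the strip $\Omega\cap\{d<\epsilon/4\}$, the function $\bar\phi=d-d^2/\epsilon$ is nonnegative and satisfies
\[
(\cL-\lambda)\bar\phi\le(1-2d/\epsilon)\cL d-2q/\epsilon\le-\theta/4-2q/\epsilon.
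\]
On the inner boundary of the strip we have $\bar\phi=3\epsilon/16$ and $w\le C$, while $w=0$ on $\pO$ and at $t=0$. The comparison principle gives $w\le C(\sqrt\epsilon M+\epsilon^{-1})\bar\phi$ in the strip. Since $D_\beta\bar\phi=1$ and $u_{\beta\beta}\le D_\beta w+C$ on $\pO$, we obtain \eqref{obl}.
\end{proof}

So far no nondegeneracy has been used. It enters only when we convert upper bounds for $D^2u$ into a bound for $M$.

\begin{Lemma}\label{closing}
Suppose either that $m=1$, or that for some $\theta_1>0$,
\begin{equation}\label{weak}
\max_\omega a^\omega\xi\cdot\xi\ge\theta_1|\xi|^2\quad\mbox{for all }\xi\in\R^n,
\end{equation}
at each point of $\Omega_*$. Then, for large $\lambda$, we have $D^2u\le CI$ in $\bar\Omega\times[0,T]$. If $m=1$, or if \eqref{weak} holds throughout $\Omega$, then $|D^2u|\le C$. Here the constants depend also on $d_*$ and $\theta_1$.
\end{Lemma}

\begin{proof}
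By Lemmas \ref{tangential} and \ref{oblique}, for $\lambda\ge\lambda_\epsilon$ we have
\begin{equation}\label{upper}
D^2u\le KI\quad\mbox{in }\bar\Omega\times[0,T],\qquad K=C(\sqrt\epsilon M+\epsilon^{-1}).
\end{equation}
If $m=1$, the same bound applies to $-u$. Otherwise consider a point where \eqref{weak} holds, let $e$ be a unit eigenvector for the least eigenvalue of $D^2u$, and choose $\omega$ with $a^\omega e\cdot e\ge\theta_1$. By \eqref{sub},
\[
\theta_1(K-u_{ee})\le a^\omega\cdot(KI-D^2u)\le C(1+K),
\]
so that $|D^2u|\le C(1+K)$ at that point. In both cases $M\le C(\sqrt\epsilon M+\epsilon^{-1})$. Fixing $\epsilon$ small, we bound $M$, and hence also $K$.
\end{proof}

\section{Gradient estimates}\label{S3}

We continue with the problem \eqref{reg}. None of the estimates in this section requires \eqref{weak}.

\subsection{Global gradient estimates}

\begin{Lemma}\label{gradient}
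The estimate \eqref{C1} holds for large $\lambda$. If the $f^\omega$ are independent of $t$, then also $|u_t|\le2e^{-\lambda t/2}$.
\end{Lemma}

\begin{proof}
Let $\lambda\ge2\sup|c^\omega|$. By \eqref{H} we have $|(\cL+c-\lambda)u|\le2$. Moreover $(\cL+c-\lambda)u_t=-f_t$ and $|u_t(\cdot,0)|\le2$. Both $u$ and $u_t$ satisfy the homogeneous boundary condition, so the maximum principle gives the assertions concerning them.

Next let $Q=g^{-1}Du\cdot Du$. On $\pO$ the vector $\tau=g^{-1}Du$ is tangential, because $\tau\cdot\nu=\beta\cdot Du=0$. Thus \eqref{mixed} gives $|D_\beta Q|\le2|u_{\tau\beta}|+CQ\le CQ$. If we fix $K>C$, then $e^{Kd}Q$ cannot have a positive maximum on $\pO$. In $\Omega$, we have by \eqref{once}
\[
e^{-Kd}\cL(e^{Kd}Q)\ge2\lambda Q+C^{-1}\cE-C\big(1+Q+\sqrt{Q\cE}\big)\ge(2\lambda-C)Q-C.
\]
For large $\lambda$ this bounds $Q$ at an interior maximum. Since $Q=0$ at $t=0$, the lemma follows.
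\end{proof}

\subsection{Boundary gradient estimates}
As in the proof of Lemma 2.2 in \cite{JT1}, we can absorb the second derivatives in $\cL w$ by adding to $w$ a small quadratic function of the gradient.

\begin{Lemma}\label{root}
For large $\lambda$ we have $|w|\le C\sqrt d$.
\end{Lemma}

\begin{proof}
For $0<\epsilon\le1$, \eqref{Lw} gives $(\cL-\lambda)(\pm w+\epsilon|Du|^2)\ge-C/\epsilon$. Comparing in $\Omega_*$ with a large multiple of $\epsilon+d/\epsilon$, we obtain $|w|\le C(\epsilon+d/\epsilon)$. At a given point of $\Omega_*$ we now choose $\epsilon=\sqrt d$. Outside $\Omega_*$ the estimate follows from \eqref{C1}.
\end{proof}

\subsection{One-sided H\"older estimates}
We estimate second differences by tripling the variables, as Ishii and Lions \cite{IL} did in the whole space. For $X=(x_0,x_1,x_2)\in\bar\Omega^3$ we write $d_i=d(x_i)$ and
\begin{gather*}
\xi_i=x_i-x_0,\qquad\eta=\xi_1+\xi_2,\qquad r^2=|\xi_1|^2+|\xi_2|^2,\qquad R=|\eta|+r^2,\\
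\delta v=v(x_1)+v(x_2)-2v(x_0).
\end{gather*}
By Taylor's formula and the boundedness of $\Omega$,
\begin{equation}\label{taylor}
|\delta v|\le C|v|_{C^2(\R^n)}R,\qquad R^2\le2|\eta|^2+Cr^3.
\end{equation}
For a constant probability vector $p$ we form $\sigma_k$ and $b$ as before, and let
\[
\tilde\cL W=\sum_kD_X^2W\,\tilde\sigma_k\cdot\tilde\sigma_k+\tilde b\cdot D_XW,\qquad\nabla W=(\tilde\sigma_k\cdot D_XW)_k,
\]
where $\tilde\sigma_k=(\sigma_k(x_0),\sigma_k(x_1),\sigma_k(x_2))$ and $\tilde b$ is defined likewise. Then
\[
\tilde\cL(VW)=V\tilde\cL W+W\tilde\cL V+2\nabla V\cdot\nabla W.
\]
When $x_i\in\pO$, we write $\partial_i=\beta(x_i)\cdot D_{x_i}$.

The usual test function $(|\eta|^2+r^4)^{1/2}$ violates the boundary inequalities. We replace $\eta$ by the second difference of a map which is stationary in the direction $\beta$, and recover the missing component from B2.

\begin{Lemma}\label{triple}
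There is a function $\Psi\in C^0(\bar\Omega^3)$, independent of $p$, which vanishes where $r=0$ and is smooth and positive where $r>0$, such that for $r>0$:
\begin{itemize}
\item[(i):] $\tilde\cL\Psi\le C\Psi-R$;
\item[(ii):] $\partial_i\Psi<0$ if $x_i\in\pO$, for $i=0,1,2$;
\item[(iii):] $\Psi\le Cr^{3/2}$ if $\eta=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
We take $\Psi=\sqrt W$, with
\[
W=e^{-2Ad_0}|\zeta|^2+A\phi(x_0)|\eta|^2+BS^{3/2},
\]
where
\[
\zeta=\eta-\delta(d\beta),\qquad\phi=\frac d{1+Kd},\qquad S=e^{-K_1(d_0+d_1+d_2)}\sum_{i=1}^2g(x_0)\xi_i\cdot\xi_i.
\]
The positive constants $K_1,K,A,B$ will be chosen in this order.

We begin with $S$. For $x\in\pO$ and $y\in\bar\Omega$ we have $\nu(x)\cdot(y-x)=d(y)+O(|y-x|^2)$. In view of \eqref{metric}, the result of applying $\partial_0$ to the sum in $S$ is therefore $-2(d_1+d_2)+O(r^2)$, and that of applying $\partial_1$ or $\partial_2$ is $-2d_0+O(r^2)$. Hence we can fix $K_1$ so that
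\begin{equation}\label{dS}
\partial_0S\le-C^{-1}(d_1+d_2+r^2),\qquad\partial_iS\le-C^{-1}(d_0+r^2),\quad i=1,2,
\end{equation}
whenever the corresponding point lies on $\pO$. The function $S$ is comparable to $r^2$. Since $|\nabla\xi_i|+|\tilde\cL\xi_i|\le Cr$, we have $|\nabla S|+|\tilde\cL S|\le CS$, and so
\begin{equation}\label{LS}
\tilde\cL S^{3/2}\le CS^{3/2}.
\end{equation}

Next we observe that $\zeta=\delta\Theta$ for the map $\Theta(x)=x-d(x)\beta(x)$, which satisfies $D_\beta\Theta=0$ on $\pO$. Consequently
\begin{equation}\label{dzeta}
\partial_i\zeta=0\quad\mbox{if }x_i\in\pO.
\end{equation}
Moreover $\nabla\zeta$ and $\tilde\cL\zeta$ are obtained by applying $\delta$ to $(\sigma_k\cdot D\Theta)_k$ and to $a\cdot D^2\Theta+b\cdot D\Theta$, and these functions are bounded in $C^2$. The same holds for $\eta$, with the identity map in place of $\Theta$. By \eqref{taylor},
\begin{equation}\label{Lzeta}
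|\zeta|+|\nabla\zeta|+|\tilde\cL\zeta|+|\nabla\eta|+|\tilde\cL\eta|\le CR.
\end{equation}

Inequality \eqref{Ld} holds for any weights, and gives $\cL\phi\le-\theta-2Kq+C_Kd$. Together with \eqref{Lzeta}, and with $q$ evaluated at $x_0$, this implies
\begin{align*}
\tilde\cL\big(\phi(x_0)|\eta|^2\big)&\le(-\theta-2Kq+C_Kd_0)|\eta|^2+C\sqrt q\,|\eta|R+Cd_0R^2\\
&\le-\theta|\eta|^2+CK^{-1}R^2+C_Kd_0R^2.
\end{align*}
Using \eqref{taylor}, we fix $K$ so large that
\begin{equation}\label{Leta}
\tilde\cL\big(\phi(x_0)|\eta|^2\big)\le-\tfrac12\theta|\eta|^2+C\big(\phi(x_0)|\eta|^2+r^3\big).
\end{equation}
Again by \eqref{Lzeta} and \eqref{taylor},
\[
\tilde\cL\big(e^{-2Ad_0}|\zeta|^2\big)\le CR^2+C_A(|\zeta|R+|\zeta|^2)\le C_1(|\eta|^2+r^3)+C_A|\zeta|^2,
\]
where $C_1$ does not depend on $A$. We fix $A$ with $\frac12A\theta\ge C_1+2$. By \eqref{LS} and \eqref{Leta}, for any $B\ge1$ we then have
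\begin{equation}\label{LW}
\tilde\cL W\le CW-2|\eta|^2.
\end{equation}

We turn to the boundary inequalities. If $x_i\in\pO$ with $i=1$ or $2$, then \eqref{dS}, \eqref{dzeta} and $|\eta|\le2r$ give
\[
\partial_iW\le Cd_0r-C^{-1}Br(d_0+r^2).
\]
If $x_0\in\pO$, then $|\eta-\zeta|\le C(d_1+d_2)$ and $d_1+d_2\le Cr$. It follows that $|\eta|^2\le2|\zeta|^2+Cr(d_1+d_2)$, and hence
\[
\partial_0W=-2A|\zeta|^2+A|\eta|^2+B\,\partial_0S^{3/2}\le Cr(d_1+d_2)-C^{-1}Br(d_1+d_2+r^2).
\]
Thus (ii) holds once $B$ is fixed sufficiently large.

Finally, \eqref{LW} and the concavity of the square root give $\tilde\cL\Psi\le C\Psi-|\eta|^2/\Psi$. Since $|\eta|\le\Psi+|\eta|^2/\Psi$ and $r^2\le C\Psi$, this proves (i). If $\eta=0$, then $|\zeta|\le Cr^2$, which proves (iii).
\end{proof}

\begin{Lemma}\label{fractional}
For large $\lambda$, the function $u(\cdot,t)$ satisfies \eqref{threehalves} for all $t\in[0,T]$.
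\end{Lemma}

\begin{proof}
By Lemma \ref{triple}(iii), it is enough to show that $\delta u\le K\Psi$ for a suitable constant $K$. Suppose that $\delta u-K\Psi$ has a positive maximum over $\bar\Omega^3\times[0,T]$, attained at $(X,t)$. Then $t>0$ and $r>0$. The boundary condition and Lemma \ref{triple}(ii) show that all three points lie in $\Omega$.

We freeze the weights at $p=p(x_0,t)$. By \eqref{H},
\[
u_t+\lambda u\le\sum_\omega p_\omega(L^\omega u+f^\omega+\kappa\log p_\omega)\quad\mbox{at }(x_i,t),
\]
with equality for $i=0$. As $\delta u_t\ge0$ at the maximum, we obtain
\[
\lambda\,\delta u\le\tilde\cL\,\delta u+\delta(cu+f).
\]
At the maximum we also have
\[
\tilde\cL\,\delta u\le K\tilde\cL\Psi\le CK\Psi-KR\le C\,\delta u-KR.
\]
Furthermore, suppressing $t$,
\[
\delta(cu)=c(x_0)\,\delta u+u(x_0)\,\delta c+\sum_{i=1}^2\big(c(x_i)-c(x_0)\big)\big(u(x_i)-u(x_0)\big),
\]
so that $\delta(cu+f)\le C\,\delta u+CR$ by \eqref{C1} and \eqref{taylor}. Altogether $(\lambda-C)\,\delta u\le(C-K)R$, with $C$ independent of $K$. This is a contradiction when $\lambda$ and $K$ exceed $C$.
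\end{proof}

\section{Existence and applications}\label{S4}

\subsection{Existence theorems}\label{S4.1}
We use two known results.

First, the equation in \eqref{reg} is smooth, concave in $(u,Du,D^2u)$ and uniformly parabolic, and the initial value satisfies the linear oblique boundary condition. Hence \eqref{reg} has a solution in $C^{2+\alpha,1+\alpha/2}(\bar\Omega\times[0,T])$ for some $\alpha>0$, which is smooth for $t>0$ by the linear theory. See \cite[Chapter XIV]{Lie}, and \cite{LioT, LieT} for the elliptic counterpart.

Second, suppose that B1 holds, $\gamma=\varphi=0$ and $\lambda>\sup c^\omega$. Then \eqref{eq}-\eqref{bc} has a unique continuous viscosity solution, as does the corresponding initial value problem, and these solutions are stable under locally uniform convergence of the operators. See \cite{Ishii, Bar93, Bar99, CIL}.

\begin{proof}[Proof of Theorems \ref{Th1}, \ref{Th2} and \ref{Th4}]
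Multiplying $\mathcal G$ by a smooth positive function, we arrange that $\beta\cdot\nu=1$. For the problem \eqref{eq}-\eqref{bc} we substitute
\[
u=e^{-\gamma d}v+\varphi d,
\]
and for the problem \eqref{par}, where $\lambda$ is at our disposal, we substitute
\[
u=e^{\lambda t-\gamma d}v+u_0.
\]
In both cases the boundary condition becomes $\beta\cdot Dv=0$, and $L^\omega$ is replaced by $v\mapsto e^{\gamma d}L^\omega(e^{-\gamma d}v)$. The matrices $\sigma^\omega$ are unchanged, and $b^\omega\cdot\nu$ changes by $-2\gamma a^\omega\nu\cdot\nu$ on $\pO$. Hence B1, B2 and B3 are preserved, with a new constant $\Lambda$. In the parabolic case $v$ vanishes initially, the left side of the equation becomes $v_t+\lambda v$, and the new $f^\omega$ are functions of $x$ multiplied by $e^{-\lambda t}$.

We extend the data to $\R^n$ with bounded $C^{1,1}$ norms. The problem is positively homogeneous in $(v,f^\omega)$, so we may assume that the norms of the $f^\omega$ in $x$ are at most one. The data are precompact in $C^0(\bar\Omega)$. For each large integer $j$ we choose a finite $1/j$-net, with $m$ elements, and mollify its members at scale $1/j$. We then append the columns of $j^{-1}I$ to each $\sigma^\omega$, and choose $\kappa$ with $\kappa\log m\le1/j$.

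This produces problems of the form \eqref{reg}, whose operators converge locally uniformly to the given one, and which satisfy B2 with $\theta/2$ in place of $\theta$. If B3 holds, then by compactness they satisfy \eqref{weak} with a fixed $\theta_1$ in a fixed strip $\Omega_*$, and in all of $\Omega$ if $\mathcal N=\bar\Omega$. In the linear case we have $m=1$. The solutions $v_j$ therefore satisfy the estimates of Lemmas \ref{gradient}, \ref{root} and \ref{fractional}, and in cases (i) and (ii) those of Lemma \ref{closing}. These hold for $\lambda\ge\lambda_0$, with $\lambda_0$ and the constants independent of $j$ and $T$.

In the parabolic case we take $\lambda=\lambda_0$. A subsequence of $v_j$ converges uniformly, and the limit is the viscosity solution $v$. In the elliptic case we take $T=j$. By Lemma \ref{gradient}, $\partial_tv_j(\cdot,j)\to0$ uniformly, so a subsequence of $v_j(\cdot,j)$ converges to the solution $v$ of the stationary problem.

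All the estimates pass to the limit, that of Lemma \ref{root} by weak convergence of the gradients. Since $v$ is Lipschitz, they are preserved when we return to $u$.
\end{proof}

\subsection{Examples}

{\it Controlled diffusions.} When $c^\omega=\gamma=0$, the problem \eqref{eq}-\eqref{bc} is the dynamic programming equation for minimising
\[
\mathbb E\int_0^\infty e^{-\lambda t}\big(f^{\omega_t}(X_t)\,dt-\varphi(X_t)\,d\ell_t\big),
\]
where
\[
dX_t=\sqrt2\,\sigma^{\omega_t}(X_t)\,dB_t+b^{\omega_t}(X_t)\,dt+\beta(X_t)\,d\ell_t,
\]
$B_t$ is a Brownian motion and $\ell_t$ is the boundary local time. Condition B2 holds in any domain if $a^\omega\nu\cdot\nu$ has a positive lower bound on $\pO$. It also holds in any uniformly convex domain if $b^\omega\cdot\nu\le0$ and the trace of $a^\omega$ has a positive lower bound on $\pO$. Indeed, if the principal curvatures are at least $\kappa_0>0$, then
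\[
a^\omega\cdot D^2\rho\le-\kappa_0({\rm trace}\,a^\omega-a^\omega\nu\cdot\nu)\quad\mbox{on }\pO.
\]

\smallskip
{\it Monge-Amp\`ere equations.} Let $\mathcal A$ be the set of constant nonnegative matrices $a$ of trace one, with $L^a=a\cdot D^2$ and $f^a=-n(\det a)^{1/n}\psi$ for a function $\psi\ge0$. By the arithmetic-geometric mean inequality, the equation $u_t=\mathcal F[u]$ is equivalent to
\begin{equation}\label{MA}
\det(D^2u-u_tI)=\psi^n,\qquad D^2u\ge u_tI.
\end{equation}
For $\psi=0$ it says that $u_t$ is the least eigenvalue of $D^2u$. Here $\mathcal N=\bar\Omega$, and Theorem \ref{Th4} has the following consequence.

\begin{Corollary}
Let $\Omega$ be uniformly convex, let $0\le\psi\in C^{1,1}(\bar\Omega)$, and let $u_0\in C^\infty(\bar\Omega)$ satisfy \eqref{bc}. Then the solution of \eqref{MA}, \eqref{bc} with initial value $u_0$ has $u_t$ and $D^2u$ bounded in $\Omega\times(0,T)$ for every $T$.
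\end{Corollary}

No restriction is placed on the oblique field, whereas second derivative estimates for the stationary Monge-Amp\`ere equation fail for general $\beta$; see \cite{Wang, Urbas}.

\subsection{Counterexamples}\label{S4.3}

In the example for Theorem \ref{Th3}, the solution has a concave ridge, which is rounded off by a weak tangential diffusion. The strength of this diffusion varies with the distance from the boundary, and the Neumann condition then forces a convex boundary layer.

\begin{proof}[Proof of Theorem \ref{Th3}]
Let $\Omega$ be the shell between a large torus of revolution and the parallel torus at distance one. We use coordinates $(x,y,y')$, where $x\in(0,1)$ is now the distance from the first torus and $y,y'\in\R/2\pi\mathbb Z$. The $x$-lines are straight and normal to $\pO$. We put $s=\sin y$ and $z=\sin y'$, and choose a smooth function $b(x)$ equal to $-1$ near $0$ and to $1$ near $1$. We define
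\begin{align*}
L^\pm&=(x-z)^2(\cos^2y\,\partial_y^2+\sin y\cos y\,\partial_y)\pm\cos^3y\,\partial_y+b(x)\partial_x,\\
f^\pm&=\cos^4y\mp\lambda s.
\end{align*}
Condition B1 holds, with $\sigma^\pm$ the smooth vector field $(x-z)\cos y\,\partial_y$. Condition B2 holds because $L^\pm\rho=-1$ near $\pO$. Let $u$ be the solution of the Neumann problem.

We fix a small $y'>0$, so that $z>0$ is small, and construct barriers on the slice $0\le x\le z^2$. Constants may now depend on $\lambda$, but not on $z$. Write $\mathcal P[v]=\mathcal F[v]-\lambda v$ and $\varrho=(1-s^2)^2$. Let $v(x,s)$ be a $C^2$ function which is even in $s$ and nonincreasing in $|s|$. Then $\mathcal P[v]$ is even in $s$, and for $s\ge0$ the infimum is attained with the sign $+$, so that
\[
\mathcal P[v]=\mathcal Mv+\varrho-\lambda s,\qquad\mathcal M=\varrho\big[(x-z)^2\partial_s^2+\partial_s\big]-\partial_x-\lambda.
\]
With $\tau=|s|/z^2$ and $E=e^{-\tau}$, each of the functions
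\[
v_0=-|s|-z^2E,\qquad\psi=(1+\tau)E,\qquad\chi=2E-E^2
\]
is of this kind. Let $k=1-(x-z)^2/z^2$, and note that $x/z\le k\le2x/z$. For $s\ge0$ we compute
\[
\mathcal P[v_0]=\varrho kE+\lambda z^2E,\qquad\mathcal M\psi=-\varrho z^{-2}\big[1+k(\tau-1)\big]E-\lambda\psi.
\]
Since $(1-\varrho)E=O(z^4)$, the function $v_1=v_0+\lambda z^4\psi$ satisfies
\[
\mathcal P[v_1]=kE+O(zx+z^4).
\]
For $0\le x\le z^2$ we also have
\begin{gather*}
|\mathcal M(x^2\chi/z)|\le CxE/z,\qquad\mathcal M(x^2/z)\le-2x/z,\\
\mathcal M(zx^2+z^4)\le-2zx-\lambda z^4.
\end{gather*}
Consequently there are positive constants $\epsilon$ and $C_1$, independent of $z$, such that
\[
\underline v=v_1+\epsilon x^2\chi/z-C_1(zx^2+z^4),\qquad\bar v=v_1+x^2/z+C_1(zx^2+z^4)
\]
satisfy $\mathcal P[\underline v]\ge0\ge\mathcal P[\bar v]$. The $x$-derivatives of both functions vanish at $x=0$.

We claim that $\underline v\le u\le\bar v$ on the slice. Choose a smooth function $\vartheta$ on $[0,z^2)$ with
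\[
\vartheta'(0)<0,\qquad\vartheta'+\lambda\vartheta\ge1,\qquad\vartheta(x)\to\infty\ \mbox{ as }x\to z^2.
\]
For instance, we may take $(z^2-x)^{-1}-2x/z^4$ plus a large constant. For $\mu>0$, the function $v=\underline v-\mu\vartheta$ satisfies $\mathcal P[v]\ge\mu$, and $v_x>0$ at $x=0$. Extend $v$ to be independent of the third coordinate, which we now denote by $\tilde y$. Then $\mathcal P[v]>0$ on all nearby slices. Suppose that $v>u$ somewhere on the slice $\tilde y=y'$. For large $j$, the function $v-j(\tilde y-y')^2-u$ then has a positive local maximum at a point of a nearby slice with $x<z^2$. As neither $\mathcal F$ nor the boundary operator differentiates in $\tilde y$, this contradicts the supersolution property of $u$. Letting $\mu\to0$ gives $\underline v\le u$. The inequality $u\le\bar v$ follows in the same way, using $\bar v+\mu\vartheta$.

Now take $y=0$, and set $U(t)=z^{-3}\big(u(z^2t,0,y')+z^2\big)$. Our claim gives
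\[
\epsilon t^2-Cz\le U(t)\le t^2+Cz\quad\mbox{for }0\le t\le1.
\]
Fix an integer $J$ with $2^{-J}\le\epsilon/2$. For all small $z$,
\begin{multline*}
\sum_{i=1}^J2^{i-1}\big[U(2^{1-i})+U(0)-2U(2^{-i})\big]\\
=U(1)-U(0)-2^J\big[U(2^{-J})-U(0)\big]\ge\epsilon/4.
\end{multline*}
One of the brackets in the sum is therefore at least $2^{-J-2}\epsilon$. For the corresponding step $h=2^{-i}z^2$,
\[
u(2h,0,y')+u(0,0,y')-2u(h,0,y')\ge2^{-J-2}\epsilon z^3\ge2^{-J-2}\epsilon\,h^{3/2}.
\]
The theorem follows on letting $y'\to0$.
\end{proof}

Since $U(1)-U(0)\ge\epsilon/2$ for small $z$, the same example shows that the exponent in \eqref{strongbc} is optimal.

\smallskip
{\it Failure without B2.} In a plane annulus with polar coordinates $(1+x,y')$, $0<x<1$, consider the equation $z\,u_x+x=\lambda u$, where $z=\sin y'$, with the homogeneous Neumann condition. Its solution is
\[
u=\frac x\lambda+\frac z{\lambda^2}\big(1-e^{-\lambda t_*}\big),
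\]
where $t_*$ is the time at which $x+zt$ leaves $[0,1]$. Indeed, this function is continuous and solves the equation on each ray. It has $u_x=0$ at the end where the drift points outwards, while at the other end the equation itself implies the viscosity inequalities. We have $|u_x|\le1/\lambda$, and $u=\lambda^{-2}\max\{z,0\}+o(z)$ on the inner circle. Along the tangent line to this circle at $y'=0$, the second difference of $u$ with step $h$ is therefore $\lambda^{-2}|h|+o(|h|)$.

\subsection{Final remarks}

In Theorem \ref{Th3} the points $x_j$ approach the boundary. We do not know whether, under B1 and B2 alone, semiconcavity can also fail on compact subsets of $\Omega$. We have also not determined the optimal modulus when B3 fails but $a^\omega\nu\cdot\nu$ has a positive lower bound on $\pO$. Finally, the linearity of $\mathcal G$ is used both in the bound \eqref{Lw} for $w$ and in the construction of the map $\Theta$, so problems in which the direction of reflection is itself controlled lie outside the present results.

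\end{document}
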